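\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\bullet}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tel}{\mathrm{Tel}}
\newcommand{\BAR}{\mathrm{Bar}}

\title{Frobenius telescopes and rigid rational homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lazda's theorem that the rigid rational homotopy type of a variety over a finite field is mixed. A dga with Frobenius embeds quasi-isomorphically in an explicit algebra of sequences of paths, on which Frobenius acts by the shift. The sequences satisfying a linear recurrence whose characteristic roots are Weil numbers form a model graded by weight. The only geometric input is the classical description of the eigenvalues of Frobenius on rigid cohomology.
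\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the weights of Frobenius on the rigid rational homotopy type, a commutative dga which Lazda \cite{Laz14} attaches to any variety $X$ over a perfect field of characteristic $p$. He proves that it is mixed when the field is finite and $X$ is geometrically connected, and deduces that the rational homotopy groups of $X$ are mixed \cite[Theorem 3.14, Corollary 3.17]{Laz14}. His proof starts from the weight filtration that Kim and Hain \cite{KH04} construct on a logarithmic de Rham--Witt algebra. He compares that algebra with the rigid one, through log-crystalline, log-convergent and log-analytic cohomology, and then carries the filtration along a simplicial compactification using Navarro Aznar's filtered Thom--Whitney functor \cite{NA87}. We prove both statements (Theorem \ref{main} and Corollary \ref{groups}) without any of these steps.

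The natural way to produce weights is to decompose the dga into generalised eigenspaces of Frobenius. This fails as it stands, because Frobenius need not be locally finite on cochains. The standard remedy is Deligne's \cite[\S5.3]{Del80}, used recently by Hu and Wang \cite[Lemma 2.13]{HW26} in the \'etale setting. One builds a Sullivan minimal model, lifts Frobenius to it up to homotopy, and controls the eigenvalues of the lift along the inductive construction of the model. To obtain Lazda's statement in this way one must also turn a homotopy commutative square into strictly equivariant maps. Cirici and Horel give functorial forms of the eigenspace argument. In \cite{CH22} they start from cochains that are already locally finite. In \cite[\S2.3]{CH26} they start from an algebra that already has a weight filtration, and split it by an $\infty$-categorical argument followed by strictification.

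Our remedy is a formula. We embed the dga $A$ in a mapping telescope $\Tel(A)$, on which every polynomial in Frobenius with non-zero constant term is surjective. Checking this amounts to solving a linear recurrence, and it implies at once that the generalised eigenspaces of $\Tel(A)$ carry all the cohomology. No minimal model, lifting argument, connectivity hypothesis or base point is needed, and the result is strictly equivariant and functorial in $A$.

The eigenspace idea is Deligne's. Mapping telescopes, and the use of divisible modules to compute derived torsion, are classical. On underlying complexes our model is a version of the colimit of cones of polynomials in Frobenius that appears in Besser's finite polynomial cohomology \cite{Bes00}. What we contribute is the use of the telescope to obtain this object as a strictly commutative dga, which we have not found in the literature. The weights on rigid cohomology groups (Proposition \ref{coh}) are well known, and we include their short derivation.

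\section{Differential graded algebras and telescopes}\label{tools}

Throughout, $k=\F_q$, and $K$ is the fraction field of its ring of Witt vectors $\mathcal V$. A \emph{dga} is a unital, graded commutative differential graded $K$-algebra in non-negative degrees. An \emph{$F$-dga} is a dga with a $K$-linear dga endomorphism, called Frobenius. Morphisms of $F$-dga's commute strictly with Frobenius. We view a vector space with a Frobenius as a $K[T]$-module.

\subsection{Weights}

A \emph{Weil number of weight $w$} is an element of $\overline K$ which is algebraic over $\Q$ and whose complex conjugates all have absolute value $q^{w/2}$. Let $\Sigma_w\subset K[T]$ be the set of monic polynomials all of whose roots are Weil numbers of weight $w$. Let $\Sigma$ be the multiplicative set generated by the $\Sigma_w$ for integers $w\geq0$. Every $P\in\Sigma$ has $P(0)\neq0$.

For a $K[T]$-module $V$, let $V_w$ be the submodule of elements killed by some member of $\Sigma_w$, and $V_\Sigma$ the submodule of elements killed by some member of $\Sigma$. We call $V$ \emph{pure of weight $w$} if $V=V_w$, and a \emph{Weil module} if $V=V_\Sigma$, that is, if $\Sigma^{-1}V=0$. Weil modules are closed under subquotients and extensions. Polynomials of different weights are coprime, and the eigenvalues on a tensor product of finite-dimensional modules are the products of the eigenvalues on the factors. Hence
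\begin{equation}\label{linalg}
V_\Sigma=\bigoplus_{w\geq0}V_w,\qquad V_w\otimes_K V'_{w'}\subset(V\otimes_KV')_{w+w'}.
\end{equation}

\subsection{The telescope}

Let $(A,\phi)$ be an $F$-dga, and let $A[t,dt]=K[t,dt]\otimes_KA$ be its path algebra, with $t$ in degree $0$. Setting $t=0$ or $t=1$, and $dt=0$, gives dga maps $\omega\mapsto\omega(0)$ and $\omega\mapsto\omega(1)$ to $A$.

\begin{definition}
The \emph{telescope} of $A$ is the sub-dga
\[
\Tel(A)=\Bigl\{(\omega_i)\in\prod_{i\geq0}A[t,dt]\ :\ \omega_{i+1}(0)=\phi(\omega_i(1))\text{ for all }i\geq0\Bigr\},
\]
the product being taken degree by degree. Its Frobenius is the shift
\[
S(\omega_0,\omega_1,\ldots)=(\omega_1,\omega_2,\ldots).
\]
\end{definition}

\begin{lemma}\label{qis}
The map $\iota\colon A\to\Tel(A)$, $a\mapsto(a,\phi a,\phi^2a,\ldots)$, is a quasi-isomorphism of $F$-dga's.
\end{lemma}

\begin{proof}
It is a map of dga's, and $S\iota=\iota\phi$. The complex $J=\{\omega\in A[t,dt]:\omega(0)=0\}$ is acyclic, since integration from $0$ to $t$ contracts it. The map of complexes
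\[
\Tel(A)\to A\times\prod_{i\geq0}J,\qquad(\omega_i)\mapsto\bigl(\omega_0(0),\,(\omega_i-\omega_i(0))_i\bigr)
\]
is bijective, because the equations defining $\Tel(A)$ just prescribe each $\omega_{i+1}(0)$ in terms of $\omega_i$. It sends $\iota(a)$ to $(a,0)$, and $\prod J$ is acyclic.
\end{proof}

\begin{lemma}\label{div}
If $P\in K[T]$ is monic and $P(0)\neq0$, then $P(S)$ is surjective on $\Tel(A)$.
\end{lemma}

\begin{proof}
Write $P=c_0+c_1T+\cdots+c_rT^r$ with $c_r=1$; we may assume $r\geq1$. Given $(\eta_i)\in\Tel(A)$, put
\[
\omega_0=c_0^{-1}(1-t)\,\eta_0(0),\qquad\omega_i=0\quad(0<i<r),
\]
and define $\omega_r,\omega_{r+1},\ldots$ by the recurrence
\[
\sum_{j=0}^rc_j\,\omega_{i+j}=\eta_i\qquad(i\geq0).
\]
We need only show that $(\omega_i)$ lies in $\Tel(A)$, that is, that the elements $\delta_i=\omega_{i+1}(0)-\phi(\omega_i(1))$ vanish. We have $\omega_i(1)=0$ for $0\leq i<r$. We also have $\omega_i(0)=0$ for $0<i\leq r$, the case $i=r$ following from $\omega_r=\eta_0-c_0\omega_0$. Thus $\delta_0=\cdots=\delta_{r-1}=0$. Finally
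\[
\sum_{j=0}^rc_j\,\delta_{i+j}=\eta_{i+1}(0)-\phi(\eta_i(1))=0\qquad(i\geq0),
\]
so every $\delta_i$ vanishes by induction.
\end{proof}

\begin{proposition}\label{graded}
Let $A$ be an $F$-dga whose cohomology is a Weil module. Put $B=\Tel(A)_\Sigma$. Then $B$ is a sub-$F$-dga of $\Tel(A)$, and
\[
A\xrightarrow{\ \iota\ }\Tel(A)\hookleftarrow B
\]
are quasi-isomorphisms of $F$-dga's, natural in $A$. Moreover $B=\bigoplus_{w\geq0}B_w$ as a complex, with $1\in B_0$, $B_wB_{w'}\subset B_{w+w'}$ and $H^n(B_w)=H^n(A)_w$.
\end{proposition}

\begin{proof}
Since $S$ is a dga endomorphism, each $B_w$ is a subcomplex and $1\in B_0$. By \eqref{linalg}, $B$ is the direct sum of the $B_w$, and $B_wB_{w'}\subset B_{w+w'}$. The sequence of complexes
\[
0\to B\to\Tel(A)\to\Sigma^{-1}\Tel(A)\to0
\]
is exact: on the left and in the middle by the definition of $B$, and on the right by Lemma \ref{div}. By exactness of localisation and Lemma \ref{qis}, the last complex has cohomology $\Sigma^{-1}H^*(A)=0$. So $B\to\Tel(A)$ is a quasi-isomorphism. Each $H^n(B_w)$ is pure of weight $w$ and their sum is $H^n(A)$, which gives the last assertion.
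\end{proof}

\begin{remark}\label{aug}
Suppose that $A$ has a Frobenius-invariant augmentation $A\to K$, with kernel $I$. The lemmas and the exact sequence above involve only the underlying complexes, so they apply to $I$. Therefore
\[
A\to K\oplus\Tel(I)\hookleftarrow K\oplus\Tel(I)_\Sigma
\]
are quasi-isomorphisms of augmented $F$-dga's, and the last is graded by weight in the same way.
\end{remark}

\section{Rational homotopy types of varieties}

A variety is a separated scheme of finite type over $k$, and Frobenius means the $q$-power Frobenius.

\subsection{Rigid homotopy types and their models}

We recall the definition from \cite[\S3]{Laz14}. Choose a Zariski hypercovering $U_\bu\to X$ and a simplicial smooth and proper frame $(U_\bu,\overline U_\bu,\mathscr U_\bu)$ over $\mathcal V$, with a lift of Frobenius. For instance, embed the members of a finite affine cover in projective spaces, form the \v Cech nerve, and raise the homogeneous coordinates to the $q$th power. The rigid rational homotopy type of $X$ is
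\[
\R\Gamma_{\mathrm{Th}}(\Omega^*(\mathcal O^\dagger_{X/K}))=\mathrm{Th}\,\R\Gamma\bigl(\,]\overline U_\bu[_{\mathscr U_\bu},\,j^\dagger\Omega^*\bigr),
\]
where $\mathrm{Th}$ is the Thom--Whitney functor from cosimplicial dga's to dga's. It is an object of the homotopy category of dga's, equipped with a Frobenius endomorphism in that category.

By a \emph{model} of $X$ we mean any $F$-dga representing this object together with its Frobenius. Models exist. Indeed, every dga is fibrant \cite[\S4]{BG76}, so on a cofibrant representative every endomorphism in the homotopy category comes from an actual one. In the same way, a point $x\in X(k)$ gives an augmented homotopy type, which has an augmented model.

The complex underlying $\mathrm{Th}$ is naturally quasi-isomorphic to the total complex \cite[Theorem 2.14]{NA87}. The de Rham hypercohomology of the simplicial tube is the rigid cohomology of $X$, by cohomological descent \cite{CT03}, \cite[Theorem 7.1.2]{Tsu04}. So any model $A$ satisfies
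\begin{equation}\label{HA}
H^n(A)\cong H^n_\rig(X/K)\quad\text{as $K[T]$-modules}.
\end{equation}
This is the only property of the construction that we use.

\subsection{Weights on cohomology}

Write $H^n(-)=H^n_\rig(-/K)$. We use three standard theorems, in which all maps commute with Frobenius.
\begin{enumerate}
\item If $Y$ is smooth and projective, then $H^n(Y)$ is finite-dimensional and pure of weight $n$. This is the theorem of Katz and Messing \cite{KM74}, together with the comparison between rigid and crystalline cohomology \cite{Ber97}.
\item If $Z$ is a smooth divisor in a smooth variety $U$, there is an exact Gysin sequence
\[
H^n(U)\to H^n(U\setminus Z)\to H^{n-1}(Z)(-1),
\]
where the twist multiplies Frobenius by $q$. See \cite{Ber97} and \cite[Theorem 2.4]{Chi98}.
\item Every variety $X$ has a proper hypercovering $Y_\bu\to X$ in which each $Y_i$ is the complement of a strict normal crossings divisor in a smooth projective variety \cite{dJ96}. It gives a spectral sequence $E_1^{i,j}=H^j(Y_i)\Rightarrow H^{i+j}(X)$ \cite{Tsu03}.
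\end{enumerate}

\begin{proposition}\label{coh}
For every variety $X$ and every $n$, the space $H^n_\rig(X/K)$ is a finite-dimensional Weil module.
\end{proposition}

\begin{proof}
Finite-dimensional Weil modules are closed under subquotients, extensions and the twist $(-1)$. By (3) we may therefore assume that $X=Y\setminus(D_1\cup\cdots\cup D_r)$, where $Y$ is smooth and projective and the $D_i$ are smooth divisors, possibly empty or disconnected, meeting transversally. We use induction on $r$, the case $r=0$ being (1). Put $U=Y\setminus(D_1\cup\cdots\cup D_{r-1})$ and $Z=D_r\cap U$. Both are of the same form as $X$, with $r-1$ divisors. Since $X=U\setminus Z$, we conclude by (2).
\end{proof}

\subsection{Mixedness for homotopy types}

A \emph{multiplicative filtration} of an $F$-dga $B$ is an increasing, exhaustive filtration $W$ by Frobenius-stable subcomplexes, bounded below in each degree, with $1\in W_0$ and $W_m\cdot W_{m'}\subset W_{m+m'}$.

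\begin{definition}[{\cite[Definition 3.12]{Laz14}, after \cite{KH04}}]\label{mixed}
An $F$-dga is \emph{mixed} if a chain of quasi-isomorphisms of $F$-dga's joins it to some $B$ with a multiplicative filtration $W$ such that $H^{m-w}(\Gr^W_mB)$ is pure of weight $w$ for all $m$ and $w$.
\end{definition}

Later in \cite[\S3.5]{Laz14} the condition is written with $H^{w-m}$ in place of $H^{m-w}$, which is the usual normalisation for a weight filtration. We prove the theorem for both.

\begin{theorem}\label{main}
Let $X$ be a variety over $k=\F_q$. Then the rigid rational homotopy type of $X$ is mixed. More precisely, let $A$ be any model of $X$. There are quasi-isomorphisms of $F$-dga's $A\to\Tel(A)\leftarrow B$ and multiplicative filtrations $W$, $W'$ of $B$, all natural in $A$, such that for all $m$ and $w$:
\begin{itemize}
\item $H^{m-w}(\Gr^W_mB)$ is finite-dimensional and pure of weight $w$;
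\item $H^{w-m}(\Gr^{W'}_mB)$ is pure of weight $w$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{HA} and Proposition \ref{coh}, we may apply Proposition \ref{graded} to $A$. This gives the quasi-isomorphisms and the grading $B=\bigoplus_{w\geq0}B_w$. Let $\tau_{\leq a}$ be the canonical truncation of a complex, which keeps everything in degrees $<a$ and the cocycles in degree $a$. Put
\begin{equation}\label{filt}
W_mB=\bigoplus_w\tau_{\leq m-w}B_w,\qquad W'_mB^n=\bigoplus_{w\leq n+m}B^n_w.
\end{equation}
Both are multiplicative filtrations, because degrees and weights add under products, a product of cocycles is a cocycle, and $d$ preserves weights.

The complex $\tau_{\leq m-w}B_w/\tau_{\leq m-w-1}B_w$ has cohomology only in degree $m-w$, where it is $H^{m-w}(B_w)$. Hence
\[
H^{m-w}(\Gr^W_mB)=H^{m-w}(B_w)=H^{m-w}_\rig(X/K)_w.
\]
For the second filtration, $d(W'_mB^n)\subset W'_{m-1}B^{n+1}$. So $\Gr^{W'}_mB$ has zero differential, and
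\[
H^{w-m}(\Gr^{W'}_mB)=B_w^{w-m}.\qedhere
\]
\end{proof}

\begin{remark}
The spaces $B^n_w$ are unions of finite-dimensional pure modules, but may be infinite-dimensional. Such spaces are also allowed in \cite{Laz14}, where bar complexes are shown to be mixed: for a nodal cubic, $H^0$ of the bar complex is a polynomial ring of weight $0$.
\end{remark}

\begin{remark}
Two other variations of the definition cause no difficulty.
\begin{itemize}
\item The filtrations can be made finite in each degree. Rigid cohomology vanishes in large degrees, so its weights are at most some $N\geq 0$. Then $\bigoplus_{w>N}B_w$ is an acyclic dg ideal, and we may replace $B$ by the quotient.
\item If $F$-dga's are required to have bijective Frobenius, replace each term of the chain by its colimit along Frobenius. This is the exact operation of inverting $T$. It leaves unchanged both $B$ and any $A$ with bijective Frobenius.
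\end{itemize}
\end{remark}

We turn to homotopy groups. Let $X$ be geometrically connected, let $x\in X(k)$, and let $A$ be an augmented model with augmentation ideal $I$. The bar complex $\BAR(A)=\bigoplus_{s\geq0}I[1]^{\otimes s}$ is a dg Hopf algebra. Following \cite{Laz14}, one puts
\[
\pi_1^\rig(X,x)=\operatorname{Spec}H^0(\BAR(A)),\qquad\pi_n^\rig(X,x)=\bigl(QH^{n-1}(\BAR(A))\bigr)^\vee\quad(n\geq2),
\]
where $Q$ denotes indecomposables.

\begin{corollary}\label{groups}
The groups $\pi_n^\rig(X,x)$ are mixed for all $n\geq1$. That is, the coordinate ring of $\pi_1^\rig(X,x)$, and the spaces $QH^{n-1}(\BAR(A))$ of which the higher groups are the duals, are direct sums of pure modules. These decompositions are independent of all choices.
\end{corollary}

\begin{proof}
The bar construction preserves quasi-isomorphisms, as one sees from the filtration by $s$ and the K\"unneth formula. By Remark \ref{aug} we may thus assume that $I$ is a Weil module. By \eqref{linalg} so is $\BAR(A)$, and hence so are its subquotients. The decomposition of a Weil module into pure parts depends only on Frobenius.
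\end{proof}

\subsection{An example}

The following shows why one cannot simply take $A_\Sigma$. Let $A=K\oplus I$, where $I^2=0$ as an ideal, and $I$ is the free $K[T]$-module on elements $b$ and $a$ of degrees $1$ and $2$, with $db=(\phi-q)a$. Then $A$ has the cohomology of $\mathbb P^1$, but $A_\Sigma=K$, so no generalised eigenvector represents the class of $a$. In the telescope, put
\[
\omega_i=q^i\bigl(a+q^{-1}d((1-t)b)\bigr).
\]
Then $\omega_i(0)=q^{i-1}\phi a$ and $\omega_i(1)=q^ia$, so $\omega=(\omega_i)$ is a cocycle in $\Tel(A)$. It represents the class of $a$, and $S\omega=q\omega$.

\end{document}
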